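# A short proof of the profile theorem for Pólya trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drmota and Gittenberger proved that the rescaled level sizes of a uniform unlabelled rooted tree converge to the local time of a Brownian excursion. We give a short proof from Otter's enumeration and the conditioned form of Donsker's theorem. It assumes no limit theorem for profiles or continuum trees, and no formula for the law of the local time. The convergence is uniform on the whole half-line and holds jointly with that of the height, whose moments we also recover.

## 1. Introduction

### The theorem

Let $y_n$ be the number of Pólya trees (unlabelled rooted trees) with $n$ vertices. Pólya [19] and Otter [16] showed that $y(x)=\sum y_nx^n$ has radius of convergence $\rho\in(0,1)$ and satisfies

$$y(x)=x\exp\Big(\sum_{i\ge1}\frac{y(x^i)}{i}\Big),\tag{1}$$

$$y(x)=1-b\sqrt{\rho-x}+\cdots,\qquad y_n\rho^n\sim\frac{b\sqrt\rho}{2\sqrt\pi}\,n^{-3/2}.\tag{2}$$

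Here $b>0$, and the expansion is a convergent power series in $\sqrt{\rho-x}$. Put

$$a=\frac{b\sqrt\rho}{2\sqrt2}.$$

For a rooted tree $\tau$, write $|\tau|$ for its number of vertices, $H(\tau)$ for its height, and $Z_\tau(k)$ for the number of vertices at depth $k$. Extend $Z_\tau$ to $[0,\infty)$ by linear interpolation, and set

$$z_\tau(t)=|\tau|^{-1/2}\,Z_\tau\big(t\,|\tau|^{1/2}\big).$$

This function lies in the space $C_0$ of continuous functions on $[0,\infty)$ that vanish at infinity, with the supremum norm.

Let $\mathbf e$ be a standard Brownian excursion on $[0,1]$. Its local time $\ell$ is the continuous function satisfying $\int_0^x\ell=\operatorname{Leb}\{s:\mathbf e(s)\le x\}$. Let $A_n$ be a uniform Pólya tree with $n$ vertices, and write $\Rightarrow$ for convergence in distribution.

**Theorem 1 (profile).** As $n\to\infty$,
$$z_{A_n}\Rightarrow\big(a\,\ell(at)\big)_{t\ge0}\quad\text{in }C_0.$$

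**Theorem 2 (height).** Jointly with this convergence, $H(A_n)/\sqrt n\Rightarrow a^{-1}\max\mathbf e$, and all moments of $H(A_n)/\sqrt n$ converge. In particular,
$$\mathbb E H(A_n)\sim\frac{2\sqrt{\pi n}}{b\sqrt\rho},\qquad 
\mathbb E H(A_n)^r\sim\Big(\frac{2}{b\sqrt\rho}\Big)^r r(r-1)\Gamma(r/2)\zeta(r)\,n^{r/2}\quad(r\ge2).$$

Theorem 1 contains the main theorem of Drmota and Gittenberger [6, Theorem 3], which is stated for locally uniform convergence. Theorem 2 contains their height theorem [6, Theorem 2].

### Previous work

Gittenberger [7] treated the finite-dimensional distributions of the profile. The only proof of the functional limit theorem that I know is the analytic one of [6], whose method was extended to degree profiles in [9]. It analyses iterated multivariate generating functions near their singularity and identifies the limit by contour integration. Tightness needs a separate argument with derivatives up to order four, and the height needs another singularity analysis.

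Haas and Miermont [10] proved that Pólya trees converge to the continuum random tree. Panagiotou and Stufler [17] gave a short proof by showing that $A_n$ is a Galton–Watson tree with small trees attached; see also [8, 20]. Using Aldous's theorem and the tail bounds of [1], they also obtained the moments of the height. These metric limits do not control the size of an individual level, so they do not give Theorem 1.

For conditioned Galton–Watson trees, the profile theorem is due to Drmota and Gittenberger [5], with probabilistic treatments by Pitman [18] and Kersting [13]. Kersting uses breadth-first search to obtain the differential equation $F'=\mathbf e(F)$ for the cumulative profile. The obstacle is that this equation has many solutions, since $F$ may wait at $0$ for any length of time. Kersting excludes waiting by a total variation comparison with a size-biased tree. Angtuncio and Uribe Bravo [3], in greater generality, use a cut-and-graft transformation of trees.

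### What is new

The contribution is the proof. It combines the decomposition of [17] and the differential equation of [13] with two short arguments that I have not found in this literature.

1. **One expectation excludes waiting** (Proposition 4). Every subsequential limit lies below the maximal solution of the equation. The two have the same expected mean depth, so they are equal.
2. **One union bound transfers the whole profile to Pólya trees** (Section 4). Levels are intervals in breadth-first order. The attached trees obey a law of large numbers on all intervals at once, with a failure probability small enough to survive conditioning on the size.

No finite-dimensional distributions are computed and no moments of profile increments are estimated. In particular, the fourth-moment inequality used for tightness in [6] is neither needed nor reproved. The decomposition, the differential equation and Jeulin's identity for the local time are all proved below.

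### Classical inputs

Besides (1), (2) and general facts about weak convergence, we use the following.

**(D) Conditioned Donsker theorem** ([12]; see [14] for this form). Let $\xi_1,\xi_2,\dots$ be i.i.d. with one of the following laws, each of mean $1$ and variance $\sigma^2$:

- uniform on $\{0,2\}$, with $\sigma^2=1$;
- geometric, $\mathbb P(\xi_1=j)=2^{-j-1}$ for $j\ge0$, with $\sigma^2=2$;
- Poisson$(1)$, with $\sigma^2=1$.

Condition $Q(i)=1+\sum_{j\le i}(\xi_j-1)$ to hit $0$ for the first time at time $m$ (odd in the first case), and interpolate linearly. Then $Q(m\,\cdot)/(\sigma\sqrt m)\Rightarrow\mathbf e$ in $C[0,1]$.

**(B) Borel–Tanner formula.** The total size $S_k$ of $k$ independent Poisson$(1)$ Galton–Watson trees satisfies $\mathbb P(S_k=m)=\frac km\,\mathbb P(\mathrm{Poisson}(m)=m-k)$.

**(M) Marcinkiewicz–Zygmund inequality.** For i.i.d. centred $X_i$ and $p\ge2$, we have $\mathbb E|X_1+\dots+X_s|^p\le C_p\,s^{p/2}\,\mathbb E|X_1|^p$.

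**(E) The excursion.** Almost surely $\mathbf e(0)=\mathbf e(1)=0$ and $\mathbf e>0$ on $(0,1)$. The variable $\mathbf e(s)$ has the law of $\sqrt{s(1-s)}$ times the norm of a standard Gaussian vector in $\mathbb R^3$. Hence
$$\mathbb E\int_0^1\mathbf e=\sqrt{8/\pi}\int_0^1\sqrt{s(1-s)}\,ds=\sqrt{\pi/8}.$$
To evaluate the constants in Theorem 2, we also use $\mathbb E\max\mathbf e=\sqrt{\pi/2}$ and $\mathbb E(\max\mathbf e)^r=2^{-r/2}r(r-1)\Gamma(r/2)\zeta(r)$ for $r\ge2$; see [4].

## 2. The profile of a Poisson tree

### A differential equation

Let $f\in C[0,1]$ vanish at $0$ and $1$ and be positive in between. Define
$$\Phi_f(t)=\sup\Big\{x\in[0,1]:\int_0^x\frac{du}{f(u)}\le t\Big\}.$$

**Lemma 1.** Suppose that $F:[0,\infty)\to[0,1]$ satisfies $F(0)=0$ and $F'=f\circ F$. Then $F\le\Phi_f$. If $F(t)>0$ for all $t>0$, then $F=\Phi_f$.

*Proof.* The function $F$ is $C^1$ and nondecreasing. Substituting $u=F(s)$ on the interval where $0<F<1$ gives
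$$\int_0^{F(t)}\frac{du}{f(u)}=\operatorname{Leb}\{s\le t:0<F(s)<1\}\le t.$$
Thus $F(t)\le\Phi_f(t)$, with equality if $F(t)=1$. If $F>0$ on $(0,\infty)$ and $F(t)<1$, the integral equals $t$, so again $F(t)=\Phi_f(t)$. ∎

Consider a Galton–Watson plane tree with the geometric or Poisson offspring law of (D), conditioned to have $m$ vertices. List its vertices in breadth-first order, and let $\xi_i$ be the number of children of the $i$th. This is a bijective coding of plane trees, under which $Q(i)=1+\sum_{j\le i}(\xi_j-1)$ is the conditioned walk of (D).

Let $Z(k)$ be the size of level $k$, and put $N(k)=\sum_{j<k}Z(j)$. The children of the first $N(k)$ vertices are exactly the vertices at depths $1,\dots,k$. Therefore

$$Z(k)=Q(N(k))\qquad(k\ge0).\tag{3}$$

Put $\delta=\sigma/\sqrt m$ and $q_m(s)=Q(ms)/(\sigma\sqrt m)$. Define $F_m$ by $F_m(k\delta)=N(k)/m$ and linear interpolation. Then (3) becomes

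$$F_m(t)=\int_0^t q_m\big(F_m(\delta\lfloor s/\delta\rfloor)\big)\,ds.\tag{4}$$

**Lemma 2.** The pairs $(q_m,F_m)$ are tight in $C[0,1]\times C[0,\infty)$, with locally uniform convergence in the second factor. In every subsequential limit $(\mathbf e,F)$, the first coordinate is a Brownian excursion, $F(0)=0$, and $F'=\mathbf e\circ F$.

*Proof.* By (D), $q_m\Rightarrow\mathbf e$. By (4), $F_m$ starts at $0$ and is Lipschitz with constant $\max q_m$. Tightness follows from the Arzelà–Ascoli theorem. Along a convergent subsequence, Skorokhod's representation theorem lets us assume almost sure convergence. We can then pass to the limit in (4). ∎

### The maximal solution and local time

For $f\in C[0,1]$, put $G_f(t)=\operatorname{Leb}\{s:2f(s)\le t\}$. Then $G_{\mathbf e}$ has derivative
$$\lambda(t):=\tfrac12\,\ell(t/2).$$
The next identity is due to Jeulin [11]. The idea of proving it by coding one tree in two ways is also known; see Aldous, Miermont and Pitman [2].

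**Lemma 3.** The processes $\Phi_{\mathbf e}$ and $G_{\mathbf e}$ have the same law.

*Proof.* Take geometric offspring, so that $\delta=\sqrt{2/m}$. The conditioned tree is uniform among plane trees with $m$ vertices. Its contour $D$, which records the depth during a walk around the tree, is therefore a uniform Dyck path with $2m-2$ steps. By the first case of (D), the process $d_m(s)=D((2m-2)s)/\sqrt{2m}$ converges in law to a Brownian excursion. The contour traverses each edge twice, so

$$G_{d_m}(k\delta)=\frac{N(k+1)-1}{m-1}=F_m((k+1)\delta)+O(1/m).\tag{5}$$

Pass to a subsequence along which $(q_m,F_m,d_m)$ converges to some $(\mathbf e,F,\tilde{\mathbf e})$, almost surely by Skorokhod's theorem. Both $\mathbf e$ and $\tilde{\mathbf e}$ are Brownian excursions.

Since $d_m\to\tilde{\mathbf e}$ uniformly, (5) gives $G_{\tilde{\mathbf e}}(t-)\le F(t)\le G_{\tilde{\mathbf e}}(t)$ for all $t\ge0$. As $F$ is continuous, $F=G_{\tilde{\mathbf e}}$. This function is positive on $(0,\infty)$, because $\tilde{\mathbf e}$ is continuous and starts at $0$. Lemmas 1 and 2 now give $\Phi_{\mathbf e}=F=G_{\tilde{\mathbf e}}$. ∎

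### One expectation identifies the limit

From now on the offspring law is Poisson$(1)$, so $\delta=1/\sqrt m$. Let $T$ be the unconditioned tree, which is almost surely finite. Let $T_m$ be $T$ conditioned on $|T|=m$. Write
$$p_m=\mathbb P(|T|=m),\qquad u_m(k)=\prod_{i=1}^k\Big(1-\frac im\Big).$$
By (B) and Stirling's formula,

$$\mathbb P(S_k=m)=k\,p_m\,u_m(k-1),\qquad p_m\sim(2\pi)^{-1/2}m^{-3/2}.\tag{6}$$

We need the classical decomposition along a path. If $v\in T$ has depth $k$, deleting the edges of the path from the root to $v$ leaves plane trees $T^v_0,\dots,T^v_k$, rooted at the successive vertices of the path. For every $g\ge0$,

$$\mathbb E\sum_{v\text{ at depth }k}g(T^v_0,\dots,T^v_k)=\mathbb E\,g(T^{(0)},\dots,T^{(k)}),\tag{7}$$

where the $T^{(i)}$ are independent copies of $T$. Indeed, a tuple $(\tau_0,\dots,\tau_k)$ with root degrees $c_0,\dots,c_k$ arises from exactly $\prod_{i<k}(c_i+1)$ pairs $(\tau,v)$. For each of these pairs, the Poisson weights give $\mathbb P(T=\tau)=\prod_{i\le k}\mathbb P(T=\tau_i)\big/\prod_{i<k}(c_i+1)$.

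Taking for $g$ the indicator that the sizes sum to $m$, we recover the known mean profile (see [15]):
$$\mathbb E Z_{T_m}(k)=\frac{\mathbb P(S_{k+1}=m)}{p_m}=(k+1)u_m(k)=m\big(u_m(k)-u_m(k+1)\big).$$
Summing gives $\mathbb EF_m(k/\sqrt m)=1-u_m(k)$. Hence, for every $t\ge0$,

$$\mathbb EF_m(t)\longrightarrow 1-\exp(-t^2/2).\tag{8}$$

**Proposition 4.** We have $(F_m,z_{T_m})\Rightarrow(G_{\mathbf e},\lambda)$ in $C[0,\infty)\times C_0$.

*Proof.* Let $(\mathbf e,F)$ be a subsequential limit of $(q_m,F_m)$. Lemmas 1 and 2 give $F\le\Phi_{\mathbf e}$. Since $0\le F_m\le1$, (8) gives $\mathbb EF(t)=1-\exp(-t^2/2)$. Therefore
$$\mathbb E\int_0^\infty(1-F)=\sqrt{\pi/2}.$$
On the other hand, Lemma 3 and (E) give
$$\mathbb E\int_0^\infty(1-\Phi_{\mathbf e})=\mathbb E\int_0^\infty(1-G_{\mathbf e})=2\,\mathbb E\int_0^1\mathbf e=\sqrt{\pi/2}.$$
So the nonnegative continuous function $\Phi_{\mathbf e}-F$ has integral zero almost surely, and $F=\Phi_{\mathbf e}$. This identifies the limit, so the whole sequence $(q_m,F_m)$ converges.

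Assume, by Skorokhod's theorem, that the convergence is almost sure. By Lemma 3, $F$ reaches $1$ in finite time. The $F_m$ are nondecreasing and at most $1$, so $F_m\to F$ uniformly on $[0,\infty)$. It follows that $q_m\circ F_m\to\mathbf e\circ F=F'$ uniformly.

By (3), $z_{T_m}$ is the linear interpolation of $q_m\circ F_m$ on the grid of mesh $1/\sqrt m$. Since $F'$ is uniformly continuous, $z_{T_m}\to F'$ uniformly as well. By Lemma 3, $(F,F')$ has the law of $(G_{\mathbf e},\lambda)$. ∎

## 3. The Poisson tree inside a Pólya tree

We now derive the decomposition of Panagiotou and Stufler [17] by splitting geometric random variables.

Since $y(\rho)=1$, there is a random Pólya tree $A$ with $\mathbb P(A=\tau)=\rho^{|\tau|}$. Conditioned on $|A|=n$, it has the law of $A_n$.

**Lemma 5.** There is a random rooted tree $B$ with the following properties.

1. All moments of $|B|$ are finite, and $\mu:=\mathbb E|B|=b^2\rho/2=4a^2$.
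2. Let $v_1,\dots,v_M$ be the vertices of $T$ in breadth-first order. Let $B_1,B_2,\dots$ be independent copies of $B$, independent of $T$. Identifying the root of $B_i$ with $v_i$ for each $i\le M$ produces a tree whose isomorphism class has the law of $A$.

*Proof.* For each Pólya tree $\tau$, let $\nu_\tau$ be the number of branches at the root of $A$ that are isomorphic to $\tau$. These numbers determine $A$. A given finitely supported family of values has probability $\rho\prod_\tau\rho^{|\tau|\nu_\tau}$. Equation (1) at $x=\rho$ says that $\rho=\prod_\tau(1-\rho^{|\tau|})$. Hence the $\nu_\tau$ are independent geometric variables. With $w=\rho^{|\tau|}$,
$$\mathbb E\,x^{\nu_\tau}=\frac{1-w}{1-wx}=\exp\big(w(x-1)\big)\cdot\exp\Big(\sum_{i\ge2}\frac{w^i(x^i-1)}{i}\Big).$$
The two factors are the generating functions of a Poisson law and a compound Poisson law. We may therefore write $\nu_\tau=\nu'_\tau+\nu''_\tau$, with all summands independent and $\nu'_\tau$ Poisson of mean $\rho^{|\tau|}$.

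Let $B$ consist of the root and the branches counted by $\nu''$. Since $\sum_\tau\rho^{|\tau|}=1$, the branches counted by $\nu'$ form a Poisson$(1)$ number of independent copies of $A$, independent of $B$.

Apply this description again to those copies, and repeat. After $k$ steps, $A$ is represented by levels $0,\dots,k$ of $T$, with independent copies of $B$ at depths less than $k$ and of $A$ at depth $k$. This agrees with the construction in part 2 unless $H(T)\ge k$. That event has probability tending to $0$, which proves part 2.

Multiplying the generating functions of the variables $|\tau|\nu''_\tau$ gives
$$\mathbb E\,x^{|B|}=x\exp\Big(\sum_{i\ge2}\frac{y(\rho^ix^i)-y(\rho^i)}{i}\Big).$$
This is finite for $1\le x<\rho^{-1/2}$, so all moments of $|B|$ are finite. Finally, the logarithmic derivative of (1), together with (2), gives
$$\mu=1+\sum_{i\ge2}\rho^iy'(\rho^i)=\lim_{x\uparrow\rho}\frac{xy'(x)(1-y(x))}{y(x)}=\frac{b^2\rho}{2}.\qquad∎$$

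## 4. Proof of Theorem 1

Construct $A$ as in Lemma 5, and let $\mathbb P_n=\mathbb P(\,\cdot\mid |A|=n)$. The size $|A|=\sum_{i\le M}|B_i|$ depends on $T$ only through $M=|T|$. Consequently,

$$\text{under }\mathbb P_n,\quad M\le n,\quad\text{and given }M=m,\ T\text{ has the law of }T_m.\tag{9}$$

Let $\beta_i(j)$ be the number of vertices at depth $j$ in $B_i$. Put $\mu_j=\mathbb E\beta_1(j)$, so that $\sum_{j\ge0}\mu_j=\mu$. Let $I_k$ be the set of indices $i$ for which $v_i$ has depth $k$. Because the order is breadth-first, $I_k$ is an interval. Write $Z(k)=|I_k|$, which is $0$ for $k<0$. Then

$$Z_A(k)=\sum_{j\ge0}\ \sum_{i\in I_{k-j}}\beta_i(j).\tag{10}$$

**Step 1: a law of large numbers on all intervals.** Put $J=\lfloor n^{1/10}\rfloor$. Let $\mathcal E_n$ be the event that $|B_i|\le J$ for all $i\le n$ and that

$$\Big|\sum_{i\in I}\beta_i(j)-\mu_j|I|\Big|\le J\sqrt{|I|}\quad\text{for all intervals }I\subseteq\{1,\dots,n\}\text{ and all }0\le j<J.\tag{11}$$

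Fix $p\ge2$. Since $\beta_i(j)\le|B_i|$, Markov's inequality and (M) show that each of these $O(n^3)$ conditions fails with $\mathbb P$-probability $O(J^{-p})$, uniformly. By (2), $\mathbb P(|A|=n)=y_n\rho^n$ has order $n^{-3/2}$. Thus $\mathbb P_n(\mathcal E_n^c)=O(n^{9/2-p/10})$. As $p$ is arbitrary,

$$\mathbb P_n(\mathcal E_n^c)=O(n^{-K})\quad\text{for every }K.\tag{12}$$

In the rest of the proof we work under $\mathbb P_n$.

**Step 2: the size and profile of $T$.** On $\mathcal E_n$, we have $\beta_i(j)=0$ whenever $i\le n$ and $j\ge J$. Put $\bar\mu_n=\sum_{j<J}\mu_j$, which tends to $\mu$. Summing (11) over $j$ with $I=\{1,\dots,M\}$ gives
$$|n-\bar\mu_nM|\le J^2\sqrt n=o(n).$$
So $M/n\to1/\mu$ in probability. By (9) and Proposition 4,

$$(M/n,\ z_T)\Rightarrow(1/\mu,\ \lambda)\quad\text{in }\mathbb R\times C_0.\tag{13}$$

**Step 3: comparison of the profiles.** Let $W=\max_kZ(k)$. On $\mathcal E_n$, equations (10) and (11) give, for every $k\ge0$,
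$$\Big|Z_A(k)-\sum_{j<J}\mu_jZ(k-j)\Big|\le J^2\sqrt W.$$
Therefore
$$\max_k|Z_A(k)-\mu Z(k)|\le J^2\sqrt W+(\mu-\bar\mu_n)W+\mu\max_{|k-k'|<J}|Z(k)-Z(k')|.$$

By (13), $W/\sqrt n$ is tight. Since $J^2n^{1/4}\le n^{9/20}$ and $\bar\mu_n\to\mu$, the first two terms on the right are $o(\sqrt n)$ in probability. So is the third, because $z_T$ is tight in $C_0$ and $J/\sqrt M\to0$ in probability. Negative indices add at most $Z(0)=1$ to that maximum.

Linear interpolation preserves this bound. Hence
$$\sup_{t\ge0}\Big|z_A(t)-\mu\sqrt{M/n}\;z_T\big(t\sqrt{n/M}\big)\Big|\longrightarrow0\quad\text{in probability}.$$
The map $(c,g)\mapsto g(c\,\cdot)$ is continuous from $(0,\infty)\times C_0$ to $C_0$. By (13) and $\sqrt\mu=2a$,
$$z_A\Rightarrow\sqrt\mu\,\lambda(\sqrt\mu\,\cdot)=a\,\ell(a\,\cdot).$$
This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Convergence of the profile does not by itself exclude a long thin branch at the top of the tree. For this we use a tail bound. It is a special case of the result of [1], but here it follows directly from (7).

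**Lemma 6.** There are constants $C,c>0$ such that $\mathbb P(H(T_m)\ge x\sqrt m)\le C\exp(-cx^2)$ for all $m\ge1$ and $x\ge0$.

*Proof.* The probabilities $h_k=\mathbb P(H(T)\ge k)$ satisfy $h_0=1$ and $h_{k+1}=1-\exp(-h_k)$. The inequality $1/(1-\exp(-h))\ge1/h+1/2$ gives $h_k\le2/k$.

If $H(T)\ge2k$, some vertex at depth $k$ is the root of a subtree of height at least $k$. Let $T'$ be a copy of $T$ independent of $S_k$. For $k\ge2$, (7) and (6) give
$$\begin{aligned}
p_m\,\mathbb P(H(T_m)\ge2k)&\le\mathbb P\big(S_k+|T'|=m,\ H(T')\ge k\big)\\
&\le\frac2k\max_{1\le r\le m}\mathbb P(S_k=r)\\
&\le C\max_{1\le r\le m}r^{-3/2}\exp\Big(-\frac{k^2}{4r}\Big).
\end{aligned}$$
If $k^2\ge6m$, the last maximum is attained at $r=m$. Dividing by $p_m$ gives $\mathbb P(H(T_m)\ge2k)\le C'\exp(-k^2/(4m))$. For $k^2<6m$, this holds after enlarging $C'$. The lemma follows. ∎

**The height of $T_m$.** By Lemma 6, $H(T_m)/\sqrt m$ is tight. By Proposition 4, any subsequential limit of $(F_m,z_{T_m},H(T_m)/\sqrt m)$ has the form $(F,F',\eta)$, where $F$ has the law of $G_{\mathbf e}$. Put $\theta=\inf\{t:F(t)=1\}$. We show that $\eta=\theta$ almost surely.

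Since $F_m\big((H(T_m)+1)/\sqrt m\big)=1$, we have $F(\eta)=1$. Thus $\eta\ge\theta$.

For the converse, fix $t,\gamma,\varepsilon>0$ and put $k=\lceil t\sqrt m\rceil$. Condition on levels $0,\dots,k$ of $T_m$ and on the sizes $s_1,s_2,\dots$ of the subtrees rooted at depth $k$. This determines $F_m(t)$. The subtrees are then independent, with the laws of $T_{s_1},T_{s_2},\dots$, and $\sum_i s_i\le m(1-F_m(t))$. Lemma 6 implies that $\mathbb P(H(T_s)>h)\le C''s/h^2$ for all $s$ and $h>0$. A union bound gives
$$\mathbb P\big(H(T_m)>k+\gamma\sqrt m,\ F_m(t)>1-\varepsilon\big)\le C''\varepsilon/\gamma^2.$$
By the portmanteau theorem for open sets, the same bound holds for $\mathbb P(\eta>t+\gamma,\ F(t)>1-\varepsilon)$. Letting $\varepsilon\downarrow0$ yields $\mathbb P(\eta>t+\gamma,\ \theta\le t)=0$. Taking all positive rational $t$ and $\gamma$ shows that $\eta\le\theta$.

The function $G_{\mathbf e}$ first reaches $1$ at $2\max\mathbf e$. We have therefore proved

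$$\big(z_{T_m},\ H(T_m)/\sqrt m\big)\Rightarrow(\lambda,\ 2\max\mathbf e).\tag{14}$$

**The height of $A_n$.** Under $\mathbb P_n$ and on $\mathcal E_n$,
$$H(T)\le H(A)\le H(T)+J.$$
Using (14) in place of Proposition 4 in Section 4, we obtain, jointly with the profile,
$$H(A_n)/\sqrt n\Rightarrow 2\mu^{-1/2}\max\mathbf e=a^{-1}\max\mathbf e.$$
For every $r>0$, (9), (12) and Lemma 6 give
$$\mathbb EH(A_n)^r\le\mathbb E_n\big(H(T)+J\big)^r+n^r\,\mathbb P_n(\mathcal E_n^c)=O(n^{r/2}),$$
where $\mathbb E_n$ denotes expectation under $\mathbb P_n$. Every power of $H(A_n)/\sqrt n$ is thus uniformly integrable, so all moments converge. The values in (E) give the stated constants. ∎
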